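\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newtheorem*{thm51}{Theorem 5.1}
\newtheorem*{thm52}{Theorem 5.2}
\newtheorem*{cor53}{Corollary 5.3}
\newtheorem*{thm61}{Theorem 6.1}

\newcommand{\bt}{\circledast}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\title[Sharp bounds for tensor products of finite groups]{Sharp bounds for the order of tensor products of finite groups without compatibility conditions}
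\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60, 20F05, 20J06, 20J99}
\keywords{Nonabelian tensor product, Inassaridze's tensor product, box-tensor product, general tensor product, finite groups, Sylow subgroups}

\begin{document}

\begin{abstract}
Kalithasan and Thomas recently proved that the general tensor product $G\bt H$ of two finite groups, acting on themselves and on each other by arbitrary automorphisms, is finite. We prove that $|G\bt H|\le p^{\log_p|G|\,\log_p|H|}$, where $p$ is the least prime dividing $|G||H|$. This bound is attained whenever the prescribed orders are powers of $p$. We also prove, for every prime $p$, that if the Sylow $p$-subgroups of $G$ and $H$ have orders $p^a$ and $p^b$, then those of $G\bt H$ have order at most $p^{ab+\max(a,b)}$. This is attained for every odd $p$ and all $a,b$. In particular, $G\bt H$ is a $\pi$-group if $G$ and $H$ are. Finally, for arbitrary groups, $G\bt H$ is finite as soon as it has finitely many tensors. All of these results apply to the Brown--Loday, Inassaridze and box-tensor products.
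\end{abstract}

\maketitle

\section{Introduction}

The nonabelian tensor product of Brown and Loday \cite{BL87} is defined for two groups which act on themselves by conjugation and on each other compatibly. Both requirements have since been relaxed. Inassaridze \cite{Ina96} dropped compatibility in order to define homology with nonabelian coefficients, and Ladra and Thomas \cite{LT12} allowed other self-actions in their box-tensor product. Kalithasan and Thomas \cite{KT26} studied the product with no restriction on any of the four actions.

Throughout, $G$ and $H$ are groups, each acting by automorphisms on itself and on the other. All four actions are written as left exponents, so ${}^gg'$ need not equal $gg'g^{-1}$.

\begin{defn}[See {\cite{KT26}}]
A \emph{pairing} is a map $t$ from $G\times H$ to a group $T$, whose values generate $T$, such that
\begin{align}
t(gg',h)&=t({}^gg',{}^gh)\,t(g,h),\tag{1.1.1}\\
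t(g,hh')&=t(g,h)\,t({}^hg,{}^hh')\tag{1.1.2}
\end{align}
for all $g,g'\in G$ and $h,h'\in H$. The \emph{general tensor product} $G\bt H$ is the target of the universal pairing $(g,h)\mapsto g\bt h$. The elements $g\bt h$ are called \emph{tensors}.
\end{defn}

The Brown--Loday product and the box-tensor product are special cases of $G\bt H$, and Inassaridze's product is a quotient of it. So an upper bound for $G\bt H$ applies to all three.

Ellis \cite{Ell87} showed that the Brown--Loday product of finite groups is finite. For compatible actions there are also quantitative results. Ellis and McDermott \cite{EM98} bound the order when both factors have prime-power order, and we claim no improvement in that case. For arbitrary finite factors, Bastos, Nakaoka and Rocco \cite{BNRa} bound the order by $k^{kn}$ and show that the exponent divides $|G||H|n$, where $k$ is the number of tensors and $n$ is a certain divisor of $|G||H|$. Without compatibility, finiteness was proved under additional hypotheses in \cite{LT12}, and in general only in \cite[Theorem~3.3]{KT26}. The proof given there shows that the center of $G\bt H$ has index at most $(|G||H|)!$ and that the exponent of the abelianization divides $|G||H|$. It does not determine how large $G\bt H$ can be, or which primes can divide its order.

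The following two theorems address these questions. As far as we know, they are new even for the Brown--Loday product of arbitrary finite groups.

\begin{thm51}
Let $G$ and $H$ be nontrivial finite groups, and let $|G|=p_1\cdots p_r$ and $|H|=q_1\cdots q_s$ be prime factorizations. If $p$ is the least of these primes, then
\[
|G\bt H|\le\prod_{i=1}^r\prod_{j=1}^s\max(p_i,q_j)\le p^{\log_p|G|\,\log_p|H|}.
\]
\end{thm51}

In particular, $|G\bt H|\le|G|^{\log_2|H|}$ always holds. The bounds of Theorem~5.1 are attained by elementary abelian $p$-groups with trivial actions.

\begin{thm52}
Let $G$ and $H$ be finite groups whose Sylow $p$-subgroups have orders $p^a$ and $p^b$. Then the Sylow $p$-subgroups of $G\bt H$ have order at most $p^{ab+\max(a,b)}$.
\end{thm52}

This is attained for every odd prime $p$ and all $a,b\ge0$, already by compatible actions (Example~5.4). We do not claim that it is attained for $p=2$. Let $v_p(n)$ be the exponent of $p$ in $n$, and put
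\[
\Phi(m,n)=\prod_p p^{v_p(m)v_p(n)}.
\]
This is the largest order of an ordinary tensor product of abelian groups of orders $m$ and $n$. Arbitrary groups and actions can increase it by a factor of at most $\lcm(m,n)$.

\begin{cor53}
If $|G|=m$ and $|H|=n$, then $|G\bt H|$ divides $\lcm(m,n)\,\Phi(m,n)$. If the finite groups $G$ and $H$ are both $\pi$-groups for a set of primes $\pi$, or both solvable, then so is $G\bt H$.
\end{cor53}

Our method also removes the finiteness of the factors from \cite[Theorem~3.3]{KT26}. For compatible actions the next result is \cite[Theorem~A]{BNR18}; see \cite{BNR21} for finiteness conditions on the box-tensor product.

\begin{thm61}
Let $G$ and $H$ be arbitrary groups. If a pairing $t\colon G\times H\to T$ takes finitely many values, then $T$ is finite. In particular, $G\bt H$ is finite if and only if it has finitely many tensors.
\end{thm61}

\subsection*{Strategy of the proof}
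Without compatibility there is no evident action of $G$ or $H$ on $G\bt H$, so the group $\eta(G,H)$ of \cite{Roc91,EL95,Nak00} is not available. Instead we read (1.1.1) and (1.1.2) as saying that certain affine permutations of $G$ and $H$ preserve $t$, up to multiplying its rows and columns by elements of $T$. These permutations generate a group $\Gamma$, which has a central extension $\tG$ recording the multipliers. This is the familiar lifting of automorphisms of a voltage graph (see \cite{Sir99}), applied to the complete bipartite graph on $G$ and $H$.

The main observation is that $\Gamma$ always contains a normal subgroup of translations of one factor that acts trivially on the other. Its contribution to $T$ can be bounded by counting cocycles. We then factor it out and repeat. Section~2 contains the cocycle count, Section~3 bounds the contribution of such a subgroup, and Section~4 shows that one exists. Theorems~5.1 and~5.2 are proved in Section~5, and Section~6 treats infinite groups and nonabelian homology.

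\section{Preliminaries}

Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. For a finite set or group $S$ we write $v_p(S)=v_p(|S|)$. Commutators are $[x,y]=xyx^{-1}y^{-1}$. If $B$ acts on a group $E$, then $[E,B]$ is the normal subgroup of $E$ generated by the elements $w\,{}^\beta w^{-1}$ with $w\in E$, $\beta\in B$.

We need one classical result (see \cite{Gre56,Kar87}).

\begin{thm}[Schur, Green]\label{thm:green}
Let $Z$ be a central subgroup of finite index in a group $E$. Then $[E,E]\cap Z$ is finite. For every prime $p$ we have $v_p([E,E]\cap Z)\le u(u-1)/2$, where $u=v_p(E/Z)$.
\end{thm}

Indeed, $[E,E]\cap Z$ is a quotient of the Schur multiplier of $E/Z$. The $p$-part of this multiplier embeds in the multiplier of a Sylow $p$-subgroup, to which Green's bound applies.

For $B_0\le B$ and a $B$-module $V$, let $Z^1(B,B_0;V)$ be the group of $1$-cocycles $B\to V$ that vanish on $B_0$.

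\begin{lem}\label{lem:coc}
Let $B_0$ be a subgroup of index $n$ in a finite group $B$, let $V$ be a finite $\F_pB$-module, and let $z=\dim Z^1(B,B_0;V)$. Then:
\begin{enumerate}
\item[(i)] $z\le\Omega(n)\dim V$;
\item[(ii)] $z\le v_p(n)\dim V+\dim V^{B_0}-\dim V^B\le(v_p(n)+1)\dim V$;
\item[(iii)] $z\le v_p(n)\dim V$ if $B_0$ lies in a normal subgroup of index $p$ in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The zeros of a cocycle form a subgroup, and $B$ is generated by $B_0$ and at most $\Omega(n)$ further elements. This gives (i).

Choose a Sylow $p$-subgroup $P$ of $B$ containing one of $B_0$. By (i), the restrictions of our cocycles to $P$ form a space of dimension at most $v_p(n)\dim V$. Restriction $H^1(B,V)\to H^1(P,V)$ is injective. So a cocycle vanishing on $P$ and on $B_0$ is the coboundary of a vector in $V^{B_0}$. This gives (ii).

For (iii), let $B_1\ge B_0$ be normal of index $p$. Since $Z^1(B,B_0;-)$ is left exact, we may assume that $V$ is irreducible. If $V$ is trivial, apply (ii). Otherwise $V^{B_1}=0$, because $B/B_1$ has no nontrivial irreducible module over $\F_p$. A cocycle vanishing on $B_1$ takes its values in $V^{B_1}$, so restriction to $B_1$ is injective. Now apply the second bound in (ii) to $B_0\le B_1$.
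\end{proof}

\begin{lem}\label{lem:dual}
Let a finite group $B$ act on an abelian group $E$, fixing a subgroup $Z$ elementwise, where $E/Z$ is a finite elementary abelian $p$-group. Let $\theta$ be a homomorphism defined on $E$ and invariant under a subgroup $B_0\le B$. Then $\theta([E,B])$ is isomorphic to a subgroup of $Z^1(B,B_0;(E/Z)^*)$.
\end{lem}

\begin{proof}
Identify the dual module $(E/Z)^*$ with $\Hom(E/Z,\Q/\Z)$. For $\chi\in\Hom(\theta(E),\Q/\Z)$ put $\phi=\chi\theta$. Then $\beta\mapsto\beta\phi-\phi$ belongs to $Z^1(B,B_0;(E/Z)^*)$, and it is zero exactly when $\chi$ vanishes on $\theta([E,B])$. Every character of $\theta([E,B])$ extends to $\theta(E)$. So the character group of $\theta([E,B])$ embeds in the finite group of cocycles. An abelian group with finite character group is isomorphic to it.
\end{proof}

\section{Systems of permutations}

Our induction passes to quotients of $G$ and $H$ that need not be groups, so we work in the following setting.

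\begin{defn}\label{def:sys}
A \emph{system} consists of a group $\Gamma=\langle A,B\rangle$ acting on sets $X$ and $Y$, points $x_0\in X$ and $y_0\in Y$, and a map $t\colon X\times Y\to T$ whose values generate the group $T$. We require that $A$ fix $y_0$ and be transitive on $X$, that $B$ fix $x_0$ and be transitive on $Y$, and that
\begin{align}
t(\alpha x,\alpha y)&=t(x,y)\,t(\alpha x_0,\alpha y)\qquad(\alpha\in A),\tag{3.1.1}\\
t(\beta x,\beta y)&=t(\beta x,\beta y_0)\,t(x,y)\qquad(\beta\in B).\tag{3.1.2}
\end{align}
The system is \emph{finite} if $\Gamma$ is finite. We write $B_0$ for the stabilizer of $y_0$ in $B$.
\end{defn}

These identities force $t(x_0,y)=t(x,y_0)=1$. Interchanging $(X,A)$ with $(Y,B)$ and inverting $t$ gives another system. Hence every statement below has a mirror image, which we use freely.

Let $\tG$ be the set of pairs $w=(\gamma,f)$, with $\gamma\in\Gamma$ and $f\colon X\sqcup Y\to T$, such that
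\begin{equation}
t(\gamma x,\gamma y)=f(x)\,t(x,y)\,f(y)^{-1}\qquad\text{for all }x\in X,\ y\in Y.\tag{3.1.3}
\end{equation}
We call $w$ a \emph{lift} of $\gamma$, let it act on $X\sqcup Y$ as $\gamma$ does, and write $\theta_v(w)=f(v)$. The set $\tG$ is a group, with the product determined by
\begin{equation}
\theta_v(ww')=\theta_{w'v}(w)\,\theta_v(w').\tag{3.1.4}
\end{equation}
Thus $\theta_v$ is a homomorphism on the stabilizer of $v$. Moreover, if $w$ fixes $v$ and $w'\in\tG$, then
\begin{equation}
\theta_{w'v}(w'ww'^{-1})=\theta_v(w')\,\theta_v(w)\,\theta_v(w')^{-1}.\tag{3.1.5}
\end{equation}

If $w$ fixes $y_0$, then putting $y=y_0$ in (3.1.3) gives $\theta_x(w)=\theta_{y_0}(w)$ for all $x\in X$. It follows that an element of the stabilizer $\Gamma_{y_0}$ satisfies (3.1.1) if and only if it has a lift in the kernel of $\theta_{y_0}$. So each $\alpha\in A$ has a lift $\tilde\alpha$ with $\theta_v(\tilde\alpha)=1$ for $v\in X\cup\{y_0\}$. Likewise each $\beta\in B$ has a lift $\tilde\beta$ with $\theta_v(\tilde\beta)=1$ for $v\in Y\cup\{x_0\}$. In particular, $\tG\to\Gamma$ is onto.

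If $w=(\gamma,f)$ fixes both $x_0$ and $y_0$, then $f$ is constant. Therefore the kernel $Z$ of $\tG\to\Gamma$ consists of the pairs $(1,f)$ with $f$ a constant in the center of $T$. We identify $Z$ with that center. It is central in $\tG$, so $\Gamma$ acts on $\tG$ by conjugation.

The first lemma is the counterpart of \cite[Lemma~2.5]{KT26}.

\begin{lem}\label{lem:conj}
For every value $\tau$ of $t$, there is $w\in\tG$ fixing $x_0$ and $y_0$ such that $\theta_v(w)=\tau$ for all $v$. In particular, $t(wx,wy)=\tau\,t(x,y)\,\tau^{-1}$.
\end{lem}

\begin{proof}
Let $\tau=t(x_1,y_1)$. By transitivity there are elements $w_1=\tilde\alpha\tilde\beta$ and $w_2=\tilde\beta'\tilde\alpha'$, with $\alpha,\alpha'\in A$ and $\beta,\beta'\in B$, which both send $(x_0,y_0)$ to $(x_1,y_1)$. By (3.1.4), $\theta_{x_0}(w_1)=1$ and $\theta_{y_0}(w_2)=1$. Then (3.1.3) gives $\theta_{x_0}(w_2)=\tau$. Take $w=w_1^{-1}w_2$.
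\end{proof}

Call a normal subgroup $L$ of $\Gamma$ \emph{$X$-free} if it acts freely on $X$ and trivially on $Y$. For such an $L$, put
\[
T_L=\langle\,t(x,y)\mid x\in Lx_0,\ y\in Y\,\rangle.
\]
Let $\tL$ be the preimage of $L$ in $\tG$, and let $\theta\colon\tL\to T$ be the restriction of $\theta_{y_0}$. This is a homomorphism, and it is the identity on $Z$. We define \emph{$Y$-free} subgroups, and the corresponding groups $T_L$, symmetrically.

\begin{lem}\label{lem:free}
Let $L$ be $X$-free.
\begin{enumerate}
\item[(i)] The subgroups $T_L$ and $\theta(\tL)$ are normal in $T$. The map $t$ induces a system for $\Gamma/L$, acting on the orbit set $L\backslash X$ and on $Y$, with values in $T/T_L$.
\item[(ii)] The homomorphism $\theta$ is invariant under $A$ and $B_0$. If $w$ is a lift of $l\in L$ and $\beta\in B$, then $t(lx_0,\beta^{-1}y_0)=\theta(w\,{}^\beta w^{-1})$. In particular, $T_L=\theta([\tL,B])$.
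\end{enumerate}
\end{lem}

\begin{proof}
The elements given by Lemma~\ref{lem:conj} permute $Lx_0\times Y$ and normalize $\tL$, which proves normality. For $\alpha\in A$ and $l\in L$, (3.1.1) gives $t(\alpha lx_0,y)\equiv t(\alpha x_0,y)$ modulo $T_L$. Since $\alpha Lx_0=L\alpha x_0$, the map $t$ is constant modulo $T_L$ on the $L$-orbits. This proves (i).

The invariance in (ii) follows from (3.1.5). By (3.1.3),
\begin{equation}
t(lx,y)=\theta(w)\,t(x,y)\,\theta_y(w)^{-1}.\tag{3.3.1}
\end{equation}
For $y=\beta^{-1}y_0$, (3.1.5) gives $\theta_y(w)=\theta({}^\beta w)$. Now put $x=x_0$.
\end{proof}

We refer to passing to the system in (i) as \emph{removing} $L$. When $L$ is minimal normal and $\tL$ is abelian, Lemma~\ref{lem:dual} bounds $T_L$. The next lemma covers the other case.

\begin{lem}\label{lem:nonab}
In a finite system, let $L$ be an $X$-free minimal normal subgroup such that $\tL$ is nonabelian. Then $T_L$ is finite. Moreover, either $|T_L|$ divides $|L|$, or $v_p(T_L)\le v_p(L)v_p(Y)$ for every prime $p$.
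\end{lem}

\begin{proof}
Let $J=\ker\theta$, so that $J\cap Z=1$.

Suppose first that $J\ne1$, and let $E$ be generated by the $\Gamma$-conjugates of $J$. By minimality $EZ=\tL$. If $L$ were abelian, then $[J,\tL]\le J\cap Z=1$, so $E$ would be central in $\tL$ and $\tL$ would be abelian. Hence $L$ is a direct product of nonabelian simple groups. So is $J$, which is isomorphic to a normal subgroup of $L$, and so is $E$, which is generated by normal subgroups of this kind. Thus $E\cap Z=1$ and $E\cong L$. Since $[\tL,B]=[E,B]\le E$, the order of $T_L$ divides $|L|$.

Now suppose that $J=1$. Then $A$ and $B_0$ centralize $\tL$, by Lemma~\ref{lem:free}(ii). So the image $Q$ of $\Gamma$ in $\Aut(\tL)$ equals the image of $B$, and $|Q|$ divides $|B:B_0|=|Y|$. By minimality the center of $\tL$ is $Z$. Hence the inner automorphisms of $\tL$ form a normal subgroup $I\cong L$ of $Q$. Writing $u=v_p(L)$ and $b=v_p(Y)$, we obtain $u\le b$.

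If $L$ is nonabelian, then $\tL=[\tL,\tL]Z$, so $[\tL,B]\le[\tL,\tL]$. Theorem~\ref{thm:green} shows that $T_L$ is finite and that $v_p(T_L)\le u+u(u-1)/2\le u^2\le ub$.

If $L$ is abelian, it is an elementary abelian $p$-group for some $p$. By Theorem~\ref{thm:green}, $[\tL,\tL]$ is a $p$-group of order at most $p^{u(u-1)/2}$. The group $Q/I$ acts on $E=\tL/[\tL,\tL]$, and $v_p(Q/I)\le b-u$. By Lemmas~\ref{lem:dual} and~\ref{lem:coc}(ii), $[E,Q/I]$ is a $p$-group of order at most $p^{u(b-u+1)}$. So $T_L$ is a finite $p$-group with $v_p(T_L)\le u(u-1)/2+u(b-u+1)\le ub$.
\end{proof}

\begin{prop}\label{prop:step}
Let $L$ be an $X$-free subgroup in a finite system, and let $p$ be a prime. Then $T_L$ is finite, and:
\begin{enumerate}
\item[(i)] $|T_L|$ divides $|L|^{\Omega(|Y|)}$;
\item[(ii)] $v_p(T_L)\le v_p(L)(v_p(Y)+1)$;
\item[(iii)] $v_p(T_L)\le v_p(L)v_p(Y)$ if $B_0$ lies in a normal subgroup of index $p$ in $B$.
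\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $L\ne1$ and $|Y|>1$. Suppose that $1<L_1<L$ with $L_1$ normal in $\Gamma$. After removing $L_1$, the subgroup $L/L_1$ is $X$-free and $T_{L/L_1}=T_L/T_{L_1}$. The pair $B_0\le B$ is unchanged, since $B\cap L_1=1$. By induction we may therefore assume that $L$ is minimal normal.

If $\tL$ is abelian, then $L$ is elementary abelian, and the assertions follow from Lemmas~\ref{lem:free}(ii), \ref{lem:dual} and~\ref{lem:coc}. Otherwise they follow from Lemma~\ref{lem:nonab}; note that $p$ divides $|Y|$ in (iii).
\end{proof}

Proposition~\ref{prop:step} suffices for Theorem~5.1, and part (ii) would give the exponent $ab+a+b$ in Theorem~5.2. To reach $ab+\max(a,b)$ we must show that the term $+1$ in (ii) is not needed on both sides.

\begin{prop}\label{prop:key}
In a finite system, let $K_X\neq1$ be $X$-free and let $K_Y\neq1$ be $Y$-free. Suppose that $K_X$ is the normal closure in $\Gamma$ of $K_X\cap A$, and that $K_Y$ is the normal closure of $K_Y\cap B$. Let $p$ be a prime. Then $\Gamma$ has a minimal normal subgroup $L$ such that either
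\[
L\le K_X\ \text{ and }\ v_p(T_L)\le v_p(L)v_p(Y),\qquad\text{or}\qquad L\le K_Y\ \text{ and }\ v_p(T_L)\le v_p(L)v_p(X).
\]
\end{prop}

\begin{proof}
Suppose not. We may enlarge $A$ to consist of all elements of $\Gamma_{y_0}$ satisfying (3.1.1), and similarly $B$. Then $A\trianglelefteq\Gamma_{y_0}$ and $B\trianglelefteq\Gamma_{x_0}$. Put $C=K_X\cap A$ and $D=K_Y\cap B$. As $K_X\le\Gamma_{y_0}$ and $K_Y\le\Gamma_{x_0}$, we have
\[
[K_X,A]\le C\trianglelefteq\Gamma_{y_0}\qquad\text{and}\qquad[K_Y,B]\le D\trianglelefteq\Gamma_{x_0}.
\]
By Proposition~\ref{prop:step}(ii), neither $K_X$ nor $K_Y$ contains a minimal normal subgroup of $\Gamma$ of order prime to $p$. So neither has a nontrivial normal $p'$-subgroup. In particular, $b=v_p(Y)$ and $d=v_p(D)$ are positive.

Fix a minimal normal subgroup $L\le K_X$, and put $u=v_p(L)$. Then $v_p(T_L)>ub$. By Lemma~\ref{lem:nonab}, $\tL$ is abelian, so $L$ is an irreducible $\F_p\Gamma$-module of dimension $u$. By Lemmas~\ref{lem:dual} and~\ref{lem:coc}(ii), $B$ acts nontrivially on $L$. Symmetrically, $A$ acts nontrivially on every minimal normal subgroup of $\Gamma$ contained in $K_Y$.

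Let $B_0\le B_1\le B$ and $Y_1=B_1y_0$. By Lemma~\ref{lem:free}(ii), the values of $t$ on $Lx_0\times Y_1$ generate the group $T(Y_1)=\theta([\tL,B_1])$. Modulo $T(Y_1)$, the map $\theta$ is $B_1$-invariant. So Lemmas~\ref{lem:dual} and~\ref{lem:coc}(ii) give $v_p(T_L/T(Y_1))\le u(b-v_p(Y_1)+1)$, and hence
\begin{equation}
v_p(T(Y_1))>u\,(v_p(Y_1)-1).\tag{3.6.1}
\end{equation}
This applies to $Y_1=Dy_0$, with $B_1=DB_0$. It also applies to $Y_1=K_Yy_0$, with $B_1$ the stabilizer in $B$ of this block.

The normal subgroups $K_X$ and $K_Y$ intersect trivially, so they commute. For lifts $w$ and $w'$ of $k\in K_X$ and $k'\in K_Y$, put $\zeta(k,k')=[w,w']\in Z$. The map $\zeta$ is well defined, bimultiplicative and $\Gamma$-invariant. Applying $\theta_{y_0}$ to $ww'=\zeta(k,k')w'w$ and using (3.3.1), we find
\begin{equation}
t(kx_0,k'y_0)=\zeta(k,k')^{-1}\,[\theta_{y_0}(w),\theta_{x_0}(w')].\tag{3.6.2}
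\end{equation}
If $k'\in D$, we can choose $w'$ with $\theta_{x_0}(w')=1$. Hence $T(Dy_0)$ lies in the elementary abelian $p$-group $S$ generated by $\zeta(L\times K_Y)$. In particular, $S\ne1$ by (3.6.1).

\smallskip
\emph{Step 1: the structure of $K_Y$.}
Let $R$ be the intersection of the kernels of all $\Gamma$-homomorphisms $K_Y\to L^*$. Then $K_Y/R\cong(L^*)^\mu$ for some $\mu\geq0$. These homomorphisms form a space of dimension $\mu e$, where $e=\dim_{\F_p}\End_\Gamma(L^*)\le u$. The map $\zeta$ embeds $S^*$ in this space. So (3.6.1) gives
\[
u(d-1)<v_p(S)\le\mu e,
\]
whence $\mu\ge d$. On the other hand, $[K_Y/R,B]\le DR/R$, so
\[
\mu\dim[L^*,B]\le v_p(DR/R)\le d.
\]
As $[L^*,B]\ne0$, we conclude that $\mu=d$, that $\dim[L^*,B]=1$, and that $D\cap R$ is a $p'$-group. Being normal in $K_Y$, the subgroup $D\cap R$ is trivial.

Both $[D,K_Y]$ and $[R,B]$ lie in $D\cap R$, so both are trivial. Thus $D$ is a central elementary abelian $p$-subgroup of $K_Y$. Since its conjugates generate $K_Y$, the group $K_Y$ is elementary abelian. Its dimension $\nu$ satisfies $\nu\ge du$.

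\smallskip
\emph{Step 2: $L\cap A=1$.}
Let $j=\dim(L\cap A)$. The group $W=\theta(\tL)$ is abelian and normal in $T$, and $W/Z\cong L/(L\cap A)$. Similarly, the image under $\theta_{x_0}$ of the preimage of $K_Y$ is generated by $Z$ and by $\nu-d$ elements $\eta_i$. Each $[W,\eta_i]$ is a homomorphic image of $W/Z$, and by (3.6.2) we have $T(K_Yy_0)\le S\prod_i[W,\eta_i]$. Therefore (3.6.1) gives $u(\nu-1)<de+(u-j)(\nu-d)$, that is,
\begin{equation}
d(u-e)+j(\nu-d)<u.\tag{3.6.3}
\end{equation}

Suppose that $j\ge1$. Since $\nu-d\ge u-1$, we get $e=u$. Then $L^*$ is one-dimensional over the field $\End_\Gamma(L^*)$, so $[L^*,B]=L^*$. By Step~1 this means that $u=1$. Hence $L\le A$, and (3.6.3) gives $\nu=d$, so $K_Y\cong(L^*)^d$. It follows that $A$ acts nontrivially on $L^*$, and thus $\Gamma_{y_0}$ fixes no nonzero vector of $L^*$. Also $W=Z$, so $\theta$ is $\Gamma_{y_0}$-invariant by (3.1.5). Applying Lemmas~\ref{lem:dual} and~\ref{lem:coc}(ii) to $\Gamma_{y_0}\le\Gamma$, we obtain $v_p(T_L)\le b$. This is a contradiction, so $j=0$.

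\smallskip
\emph{Step 3: the final contradiction.}
We now have $[L,A]\le L\cap A=1$. Thus $A$ acts trivially on $K_Y/R$, so $DR/R$ is $\Gamma$-invariant and must equal $K_Y/R$. Hence $u=1$ and $K_Y=D\times R$. The group $\Gamma$ acts on $K_Y/R$ by scalars, $B$ does so nontrivially, and $B$ centralizes $R$. In particular, $B$ induces a $p'$-group on $K_Y$.

Since $S\ne1$ for every choice of $L$, the normal subgroup $\{k\in K_X\mid\zeta(k,K_Y)=1\}$ of $\Gamma$ is trivial. By the invariance of $\zeta$, an element of $\Gamma$ that centralizes $K_Y$ also centralizes $K_X$. So $B$ induces a $p'$-group on $K_X$ as well.

By symmetry, $K_X=C\times R_1$ is elementary abelian, where $R_1\trianglelefteq\Gamma$ is centralized by $A$. Moreover, $\Gamma$ acts on $K_X/R_1$ by scalars, and $A$ does so nontrivially. The group $\Gamma_{y_0}$ preserves this decomposition. It acts on $C$ by scalars, and on $R_1$ through the image of $\Gamma$, which is the image of $B$. Hence $\Gamma_{y_0}$ induces a $p'$-group on $K_X$, and so does $\Gamma=B\,\Gamma_{y_0}$.

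By Maschke's theorem, $R_1$ has a $\Gamma$-invariant complement $C_1$. Then $C_1=[C_1,A]\le C$, so $C=C_1$ is normal in $\Gamma$. Therefore $K_X=C\le A$, contradicting Step~2.
\end{proof}

\section{Removable subgroups}

In this section $G$ and $H$ need not be finite. Call a normal subgroup of $G$ or $H$ \emph{invariant} if it is stable under the actions of both groups. Fix invariant subgroups $M\le G$ and $N\le H$. Then $G$ and $H$ act on $\bar G=G/M$ and $\bar H=H/N$, and we use the same term for subgroups of these quotients.

For $g\in G$ and $h\in H$, define permutations of $\bar G\sqcup\bar H$ by
\[
\alpha_g(x)=g\cdot{}^{g^{-1}}x,\qquad\alpha_g(y)={}^{g^{-1}}y,\qquad\beta_h(x)={}^{h^{-1}}x,\qquad\beta_h(y)=h\cdot{}^{h^{-1}}y,
\]
where $x\in\bar G$ and $y\in\bar H$. Put $A=\langle\alpha_g\mid g\in G\rangle$, $B=\langle\beta_h\mid h\in H\rangle$ and $\Gamma=\langle A,B\rangle$.

\begin{lem}\label{lem:pair}
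Every pairing $t$ that factors through $\bar G\times\bar H$ gives a system with $X=\bar G$, $Y=\bar H$ and the identity elements as base points.
\end{lem}

\begin{proof}
The conditions on transitivity and fixed points are clear. Putting $g=g'=1$ in (1.1.1) gives $t(1,y)=1$. Hence (3.1.1) says that $t(x,y)^{-1}t(\alpha x,\alpha y)$ is independent of $x$. This property is preserved by products and inverses, and it holds for $\alpha_g$ by (1.1.1). The proof of (3.1.2) is symmetric.
\end{proof}

For $u\in\bar G$, let $\ell_u(x)=ux$ and $r_u(x)=xu$, both extended by the identity on $\bar H$. We use the same notation with the roles of $\bar G$ and $\bar H$ interchanged.

\begin{defn}
An invariant subgroup $U$ of $\bar G$ or of $\bar H$ is \emph{removable} if $\Gamma$ contains $\{\ell_u\mid u\in U\}$ or $\{r_u\mid u\in U\}$.
\end{defn}

Let $U\le\bar G$ be removable, and let $L\cong U$ be the corresponding group of translations in $\Gamma$. Every element of $\Gamma$ acts on $\bar G$ as $x\mapsto c\,\varphi(x)$, where $c\in\bar G$ and $\varphi$ is an automorphism preserving $U$. Hence $L$ is normal in $\Gamma$, and so it is $X$-free. Its orbits on $\bar G$ are the cosets of $U$. Removing $L$ therefore produces a pairing with values in $T/T_L$ that factors through $(\bar G/U)\times\bar H$.

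The proof of the next proposition uses the deviational subgroup of \cite{LT12} and the derivative subgroup of \cite{Vis99}.

\begin{prop}\label{prop:rem}
With the notation above, the following statements and their mirror images hold.
\begin{enumerate}
\item[(i)] There is a removable subgroup $U\le\bar G$ such that $G$ acts on $\bar G/U$ by conjugation, and such that $L=\{\ell_u\mid u\in U\}$ lies in $\Gamma$ and is the normal closure of $L\cap A$.
\item[(ii)] If $G$ acts on $\bar G$ by conjugation and on $\bar H$ nontrivially, then $\bar H$ has a nontrivial removable subgroup.
\item[(iii)] If $G$ acts on $\bar G$ by conjugation and on $\bar H$ trivially, then $\bar G$ is removable.
\end{enumerate}
In particular, if $\bar G\ne1$, then $\bar G$ or $\bar H$ has a nontrivial removable subgroup.
\end{prop}

\begin{proof}
(i) For $g,x\in G$, let $c(g,x)\in\bar G$ be the image of $g\,({}^{g^{-1}}x)\,g^{-1}x^{-1}$. A direct computation gives
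\[
\alpha_g\alpha_x=\ell_{c(g,x)}\,\alpha_{xg}.
\]
So $\ell_c\in A$ for every $c$ in the subgroup $C$ generated by the elements $c(g,x)$. This subgroup is normal in $\bar G$, because $c(g,xz)=c(g,x)\cdot x\,c(g,z)\,x^{-1}$.

Let $U$ be generated by the subgroups ${}^hC$ with $h\in H$. It is normal in $\bar G$ and stable under $H$. Since ${}^{g^{-1}}x=g^{-1}c(g,x)\,xg$ in $\bar G$, it is also stable under $G$, and $G$ acts on $\bar G/U$ by conjugation. The remaining assertions follow from $\beta_h^{-1}\ell_c\beta_h=\ell_{{}^hc}$.

(ii) By the mirror image of (i), we may assume that $H$ acts on $\bar H$ by conjugation. Then $\alpha_g$ acts on $\bar G$ as $x\mapsto xg$, and $\beta_h$ acts on $\bar H$ as $y\mapsto yh$. Let $K$ be the kernel of the action of $\Gamma$ on $\bar G$, regarded as a permutation group on $\bar H$. Let $R$ be the group of all right translations of $\bar H$. Then $K$ and $R$ normalize each other.

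Conjugating by the elements $\alpha_g$ and $\beta_h$ shows that $\{v\in\bar H\mid r_v\in K\}$ is an invariant subgroup. It is removable by definition, so we may assume that it is trivial. Then $[K,R]\le K\cap R=1$, and hence $K$ consists of left translations.

For $g\in G$ and $h\in H$, consider
\[
\kappa=\beta_h^{-1}\,\alpha_g\,\beta_h\,\alpha_{{}^hg}^{-1}.
\]
It fixes $\bar G$ pointwise, and it sends $1\in\bar H$ to $v=({}^{g^{-1}}h)\,h^{-1}$. So $\kappa=\ell_v$. These elements $v$ generate $[\bar H,G]$, which is normal in $\bar H$, stable under $G$, and nontrivial by hypothesis. Thus $[\bar H,G]$ is a nontrivial removable subgroup.

(iii) In this case $\alpha_g=r_g$ for all $g\in G$.
\end{proof}

\section{The order of $G\bt H$}

We begin with the bound on the order. Its proof does not assume that $G\bt H$ is finite.

\begin{thm}\label{thm:order}
Let $G$ and $H$ be nontrivial finite groups, and let $|G|=p_1\cdots p_r$ and $|H|=q_1\cdots q_s$ be prime factorizations. If $p$ is the least of these primes, then
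\[
|G\bt H|\le\prod_{i=1}^r\prod_{j=1}^s\max(p_i,q_j)\le p^{\log_p|G|\,\log_p|H|}.
\]
\end{thm}

\begin{proof}
Denote the double product by $F(|G|,|H|)$, with empty products equal to $1$. The function $F$ is symmetric and completely multiplicative in each variable, and $m^{\Omega(n)}\le F(m,n)$.

We prove by induction on $|\bar G||\bar H|$ that $|T|\le F(|\bar G|,|\bar H|)$ for every pairing that factors through $\bar G\times\bar H$. If $\bar G=1$, then $T=1$. Otherwise Proposition~\ref{prop:rem} gives a nontrivial removable subgroup $U$, and by symmetry we may assume that $U\le\bar G$. Let $L$ be its group of translations. By Proposition~\ref{prop:step}(i) and induction,
\[
|T|=|T_L|\,|T/T_L|\le F(|U|,|\bar H|)\,F(|\bar G/U|,|\bar H|)=F(|\bar G|,|\bar H|).
\]
This proves the first inequality. The second holds because $\log_pp_i\ge1$ and $\log_pq_j\ge1$, so that $\log_p\max(p_i,q_j)\le\log_pp_i\cdot\log_pq_j$.
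\end{proof}

\begin{thm}\label{thm:sylow}
Let $G$ and $H$ be finite groups whose Sylow $p$-subgroups have orders $p^a$ and $p^b$. Then the Sylow $p$-subgroups of $G\bt H$ have order at most $p^{ab+\max(a,b)}$.
\end{thm}

\begin{proof}
Start with the system of the universal pairing, with $X=G$ and $Y=H$. Let $U\le G$ and $V\le H$ be given by Proposition~\ref{prop:rem}(i) and its mirror image, and let $K_X$ and $K_Y$ be their groups of left translations. We remove subgroups one after another, and we call $v_p(T_L)$ the \emph{cost} of removing $L$. The cost is the amount by which $v_p(T)$ decreases.

As long as the images of $K_X$ and $K_Y$ are both nontrivial, they satisfy the hypotheses of Proposition~\ref{prop:key}. Remove the subgroup provided by that proposition. Its cost is at most the resulting decrease in $v_p(X)v_p(Y)$. Eventually one of the two images is trivial, and by symmetry we may assume that it is the image of $K_X$. At this point $X=\bar G=G/U$, on which $G$ acts by conjugation. Put $a_1=v_p(X)$ and $b_1=v_p(Y)$. The cost so far is at most $ab-a_1b_1$. It therefore suffices to show that the remaining group has $p$-part at most $p^{a_1b_1+\max(a_1,b_1)}$.

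Remove what is left of $K_Y$, obtaining a pairing that factors through $\bar G\times(H/V)$. Then use Proposition~\ref{prop:rem}(ii) repeatedly, until we reach a quotient $\bar H$ on which $G$ acts trivially. All the subgroups removed in this stage are $Y$-free, so $X$ does not change. Put $b_2=v_p(\bar H)$, and let $t\colon\bar G\times\bar H\to T_2$ be the resulting map. We distinguish two cases.

Suppose that $p$ divides $|\bar G^{ab}|$. The group $A$ acts on $X$ as the group of right translations of $\bar G$. So the stabilizer of $x_0$ in $A$ lies in a normal subgroup of index $p$. By the mirror image of Proposition~\ref{prop:step}(iii), this stage costs at most $a_1(b_1-b_2)$. By Propositions~\ref{prop:rem}(iii) and~\ref{prop:step}(ii), we have $v_p(T_2)\le a_1(b_2+1)$. The sum is at most $a_1b_1+a_1$.

Suppose that $p$ does not divide $|\bar G^{ab}|$. By the mirror image of Proposition~\ref{prop:step}(ii), this stage costs at most $(a_1+1)b_1$. We claim that $v_p(T_2)=0$. Since $\alpha_g=r_g$, identity (3.1.1) says that each map $t(-,y)$ is a homomorphism on $\bar G$. Each $\beta\in B$ acts on $\bar G$ as an automorphism. Expanding $t(\beta(xx'),\beta y)$ in two ways by (3.1.2) and cancelling, we obtain
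\[
t(x,y)\,t(\beta x',\beta y_0)=t(\beta x',\beta y_0)\,t(x,y).
\]
Every value of $t$ has the form $t(\beta x',\beta y_0)$, so $T_2$ is abelian. It is generated by homomorphic images of $\bar G^{ab}$, and the claim follows. The total in this case is at most $a_1b_1+b_1$.
\end{proof}

\begin{cor}\label{cor:div}
If $|G|=m$ and $|H|=n$, then $|G\bt H|$ divides $\lcm(m,n)\,\Phi(m,n)$. If the finite groups $G$ and $H$ are both $\pi$-groups for a set of primes $\pi$, or both solvable, then so is $G\bt H$.
\end{cor}

\begin{proof}
The divisibility is Theorem~\ref{thm:sylow} for all primes, and it implies the assertion about $\pi$-groups. In the proof of Theorem~\ref{thm:order}, each $T_L$ lies in the image of a central extension $\tL$ of a section of $G$ or $H$. The assertion about solvable groups follows by the same induction.
\end{proof}

The next example shows that the two theorems are sharp.

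\begin{example}\label{ex:sharp}
(a) If $G$ and $H$ are abelian and all actions are trivial, then $G\bt H=G\otimes_\Z H$. If moreover all their Sylow subgroups are elementary abelian, this group has order $\Phi(|G|,|H|)$. So both bounds of Theorem~\ref{thm:order} are attained for every pair of orders $(p^a,p^b)$.

(b) Let $p$ be odd and $0\le a\le b$. Put $H=\F_p^b$ and $V=\F_p^a$. Let $G=V\rtimes\langle\sigma\rangle$, where $\sigma$ has order $2$ and inverts $V$, and let $\varepsilon\colon G\to\{\pm1\}$ be the homomorphism with kernel $V$. Let $G$ act on itself by conjugation and on $H$ by ${}^gh=\varepsilon(g)h$. Let $H$ act trivially on both groups. These actions are compatible, so $G\bt H$ is the Brown--Loday product.

Define $\delta\colon G\to V\oplus\F_p$ by $\delta(g)=(v,1-\varepsilon(g))$ for $g=\sigma^iv$. Then $\delta(xg)=\varepsilon(g)\delta(x)+\delta(g)$. Hence $t(g,h)=\delta(g)\otimes h$ is a pairing onto $(V\oplus\F_p)\otimes_{\F_p}H$, which has order $p^{ab+b}$. So equality holds in Theorem~\ref{thm:sylow}. For $a>b$, interchange the two factors. The example also attains the first bound of Theorem~\ref{thm:order} for the orders $(2p^a,p^b)$.
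\end{example}

\begin{rem}
By Corollary~\ref{cor:div} and Example~\ref{ex:sharp}(a), the largest order of $G\bt H$ with $|G|=m$ and $|H|=n$ lies between $\Phi(m,n)$ and $\lcm(m,n)\,\Phi(m,n)$. We do not determine it exactly for every pair $(m,n)$. Nor do we determine the best exponent in Theorem~\ref{thm:sylow} for $p=2$, which lies between $ab$ and $ab+\max(a,b)$.
\end{rem}

\section{Applications to infinite groups and nonabelian homology}

We use the following criterion from \cite[Lemma~2.2]{KT26}, a consequence of Schur's theorem: a group generated by a finite subset that is closed under conjugation is finite if its abelianization is finite.

\begin{thm}\label{thm:inf}
Let $G$ and $H$ be arbitrary groups. If a pairing $t\colon G\times H\to T$ takes finitely many values, then $T$ is finite. In particular, $G\bt H$ is finite if and only if it has finitely many tensors.
\end{thm}

\begin{proof}
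By Lemmas~\ref{lem:pair} and~\ref{lem:conj}, the values of $t$ form a set closed under conjugation. Suppose that $T$ is infinite. Then $T^{ab}$ is infinite and finitely generated, so it maps onto $\Z$. This gives a nonzero pairing $f\colon G\times H\to\Z$ with finitely many values.

Let $M$ be generated by all invariant subgroups $M_1\le G$ with $f(M_1\times H)=0$, and define $N\le H$ symmetrically. For $m$ in such an $M_1$, (1.1.1) gives $f(gm,h)=f(g,h)$, and similarly on the other side. Hence $f$ factors through $\bar G\times\bar H=G/M\times H/N$. Since $f\ne0$, we have $\bar G\ne1$. By Proposition~\ref{prop:rem} there is a nontrivial removable subgroup $U$, say in $\bar G$. Let $L$ be its group of translations.

As $\Z$ is abelian, (3.3.1) gives $f(lx,y)=f(x,y)+f(lx_0,y)$ for $l\in L$. Thus $f(l^kx_0,y)=k\,f(lx_0,y)$ for all $k\ge1$. Since $f$ is bounded, it vanishes on $U\times\bar H$. So the preimage of $U$ in $G$ lies in $M$, contradicting $U\ne1$.
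\end{proof}

Finally, let $G$ and $C$ act on themselves by conjugation and on each other arbitrarily. In Inassaridze's theory \cite{Ina96}, the nonabelian homology group $H_1(G,C)$ is a subgroup of his tensor product $G\otimes C$, and $H_0(G,C)$ is a quotient of $C$. These groups are finite when $G$ and $C$ are, by \cite[Corollary~4.1]{KT26}. We can now bound them.

\begin{cor}
If $|G|=m$ and $|C|=n$, then $|H_1(G,C)|$ is at most $m^{\log_2n}$ and divides $\lcm(m,n)\,\Phi(m,n)$. If $G$ and $C$ are finite $\pi$-groups, then so are $H_0(G,C)$ and $H_1(G,C)$.
\end{cor}

\begin{proof}
The group $G\otimes C$ is a quotient of $G\bt C$. Apply Theorem~\ref{thm:order} and Corollary~\ref{cor:div}.
\end{proof}

\begin{thebibliography}{BNR21}
\bibitem[BL87]{BL87} R. Brown, J.-L. Loday, Van Kampen theorems for diagrams of spaces, Topology 26 (1987) 311--335.
\bibitem[BNR18]{BNR18} R. Bastos, I.N. Nakaoka, N.R. Rocco, Finiteness conditions for the non-abelian tensor product of groups, Monatsh. Math. 187 (2018) 603--615.
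\bibitem[BNRa]{BNRa} R. Bastos, I.N. Nakaoka, N.R. Rocco, The order of the non-abelian tensor product of groups, arXiv:1812.04747.
\bibitem[BNR21]{BNR21} R. Bastos, I.N. Nakaoka, N.R. Rocco, Finiteness conditions for the box-tensor product of groups and related constructions, J. Algebra 587 (2021) 594--612.
\bibitem[Ell87]{Ell87} G.J. Ellis, The non-abelian tensor product of finite groups is finite, J. Algebra 111 (1987) 203--205.
\bibitem[EL95]{EL95} G. Ellis, F. Leonard, Computing Schur multipliers and tensor products of finite groups, Proc. Royal Irish Acad. 95A (1995) 137--147.
\bibitem[EM98]{EM98} G. Ellis, A. McDermott, Tensor products of prime-power groups, J. Pure Appl. Algebra 132 (1998) 119--128.
\bibitem[Gre56]{Gre56} J.A. Green, On the number of automorphisms of a finite group, Proc. Roy. Soc. London Ser. A 237 (1956) 574--581.
\bibitem[Ina96]{Ina96} N. Inassaridze, Non-abelian tensor products and non-abelian homology of groups, J. Pure Appl. Algebra 112 (1996) 191--205.
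\bibitem[Kar87]{Kar87} G. Karpilovsky, The Schur Multiplier, London Math. Soc. Monogr. (N.S.), vol. 2, Oxford Univ. Press, 1987.
\bibitem[KT26]{KT26} S. Kalithasan, V.Z. Thomas, Tensor products of finite groups without compatibility conditions are finite, arXiv:2611.34727.
\bibitem[LT12]{LT12} M. Ladra, V.Z. Thomas, Two generalizations of the nonabelian tensor product, J. Algebra 369 (2012) 96--113.
\bibitem[Nak00]{Nak00} I.N. Nakaoka, Non-abelian tensor products of solvable groups, J. Group Theory 3 (2000) 157--167.
\bibitem[Roc91]{Roc91} N.R. Rocco, On a construction related to the non-abelian tensor square of a group, Bol. Soc. Brasil. Mat. 22 (1991) 63--79.
\bibitem[\v{S}ir99]{Sir99} J. \v{S}ir\'a\v{n}, The ``walk calculus'' of regular lifts of graph and map automorphisms, Yokohama Math. J. 47 (1999), special issue, 113--128.
\bibitem[Vis99]{Vis99} M.P. Visscher, On the nilpotency class and solvability length of nonabelian tensor products of groups, Arch. Math. 73 (1999) 161--171.
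\end{thebibliography}
\end{document}
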